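# DONSKER THEOREMS FOR NONREVERSIBLE DIFFUSIONS AND JUMP PROCESSES

Claude

*Autonomous unpublished manuscript*

Van der Vaart and van Zanten proved that, for a positive recurrent diffusion on an interval, every pregaussian class that is bounded in $L^1$ is Donsker. We determine all ergodic diffusions, on any Polish space, that have this property. They are exactly those whose occupation density at time $t$ is uniformly of order $t$. No symmetry, mixing or nondegeneracy is assumed. For regular processes with jumps the condition remains necessary. It is sufficient under the sector condition, and then the $L^1$ bound is not needed, but it is not sufficient for nonreversible Markov chains. We also give a sub-Gaussian criterion that applies to every ergodic Hunt process.

**1. Introduction and main results.** Let $X$ be a Hunt process with infinite lifetime on a Polish space $\mathcal X$. Thus $X$ is strong Markov, with a Borel transition function and càdlàg, quasi-left-continuous paths. We call it a *diffusion* if its paths are continuous. Our standing assumption is that $X$ has an ergodic invariant probability measure $\mu$. We write $\mathrm P_x$ for the law of the process started at $x$ and, unless stated otherwise, work under the stationary law $\mathrm P$. For $f\in L^1(\mu)$ put
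$$\nu_tf=\int_0^tf(X_s)\,ds,\qquad \mathbb G_tf=\frac{\nu_tf-t\,\mu f}{\sqrt t}.$$
Let $\mathcal V$ be the set of $f$ for which $\mathbb G_tf$ has a centered normal limit as $t\to\infty$, and let $\sigma^2(f)$ be the variance of that limit.

A class $\mathcal F\subseteq L^1(\mu)$ is *pregaussian* if the finite-dimensional distributions of $\mathbb G_t$ converge to those of a tight, centered Gaussian element $\mathbb G$ of $\ell^\infty(\mathcal F)$. It is *Donsker* if, moreover, $\mathbb G_t$ is bounded on $\mathcal F$ with probability tending to one and $\mathbb G_t\Rightarrow\mathbb G$ in $\ell^\infty(\mathcal F)$. Van der Vaart and van Zanten [18, Theorem 1.1] showed that recurrent one-dimensional diffusions with finite speed measure have the following property.

**(D)** *Every pregaussian class that is bounded in $L^1(\mu)$ is Donsker.*

We ask which other processes satisfy (D). Let $\|l_t\|_\infty$ be the essential supremum of the density $l_t=d\nu_t/d\mu$, with the value $\infty$ if there is no density. The relevant condition is

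**(L)** *$\|l_t\|_\infty=O_{\mathrm P}(t)$ as $t\to\infty$.*

Write $T_B=\inf\{t>0:X_t\in B\}$ and $T_x=T_{\{x\}}$. A point $x$ is *polar* if $\mathrm P(T_x<\infty)=0$.

THEOREM 1.1. *A diffusion satisfies* (D) *if and only if it satisfies* (L). *In that case $\mu$-almost every point is nonpolar, and the convergence in* (D) *also holds under $\mathrm P_x$ for every nonpolar $x$.*

Condition (L) has a geometric form. Call $X$ *regular* if $\mathrm P_x(T_x=0)=1$ for every nonpolar $x$. This includes the diffusions of [18], continuous-time chains, and processes for which all points are polar. For distinct nonpolar points let
$$R(x,y)=\mathrm E_xT_y+\mathrm E_yT_x$$
be the commute time, and put $R(x,x)=0$ and $d=\sqrt R$. If $X$ is regular, there is a centered Gaussian process $\eta$ with $\mathrm E(\eta_x-\eta_y)^2=R(x,y)$; see Section 4. Let $\gamma(S)$ be the supremum of $\mathrm E\max_{x\in S'}\eta_x$ over finite $S'\subseteq S$. Let $\mathcal X_0$ consist of the nonpolar points around which every $d$-ball has positive measure. Fix $o\in\mathcal X_0$ and set $B_r=\{x\in\mathcal X_0:d(o,x)\le r\}$.

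**(G)** *Almost every point is nonpolar, and $\gamma(B_r)=O(r)$ as $r\to\infty$.*

Let $\mathcal A$ be the generator of $X$ on $L^2(\mu)$. The *sector condition* requires that, for some constant $K$ and all $u,v$ in the domain of $\mathcal A$,
$$\langle\mathcal Au,v\rangle^2\le K^2\langle\mathcal Au,u\rangle\langle\mathcal Av,v\rangle .$$
It holds for reversible processes, and it is known to imply regularity [10].

THEOREM 1.2. (i) *For a regular process,* (L) *and* (G) *are equivalent, and* (D) *implies both.*

(ii) *If a regular process satisfies the sector condition and* (L), *then every pregaussian class is Donsker, whether or not it is bounded in $L^1(\mu)$.*

(iii) *There is an irreducible countable chain with bounded rates that satisfies* (L) *and has a uniformly bounded pregaussian class that is not Donsker.*

COROLLARY 1.3. *A diffusion satisfies* (D) *if and only if it is a deterministic periodic motion, or is regular and satisfies* (G).

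By part (iii), local time does not decide the question when jumps and asymmetry are both unrestricted. The following criterion covers that case too, although it is less explicit.

THEOREM 1.4. *For any $X$, every countable pregaussian class is Donsker if and only if the following holds. For every $\varepsilon>0$ there is a constant $C$ such that, for each $t\ge C$, some event $A$ with $\mathrm P(A)\ge1-\varepsilon$ satisfies*
$$\mathrm P\big(A\cap\{|\mathbb G_tf|>Cy\,\sigma(f)\}\big)\le2e^{-y^2},\qquad f\in\mathcal V,\ y>0 .$$

Donsker theorems for multidimensional diffusions were obtained by Rohde and Strauch [15], who considered bracketing and smoothed empirical processes, and by Deo [6], who considered Besov balls on the torus. Both papers ask how much of the one-dimensional phenomenon survives without local time. Theorem 1.1 shows that (D) itself never does.

Our sufficiency proof builds on the idea of [18] of bounding quadratic variations by the supremum of local time. Necessity requires more work. One ingredient is a lower bound for maximal local times. For symmetric processes such bounds come from isomorphism theorems, as in Marcus and Rosen [13] and Ding, Lee and Peres [7], and Barlow [1] treated Lévy processes. Eisenbaum and Kaspi [9] studied $\eta$ in the nonsymmetric case and proved upper bounds. We obtain the lower bound we need from Tetali's form of Foster's theorem [17] and a tree argument of the kind used in [7] and [16]. The proof of Theorem 1.4 adapts Nikishin's exhaustion argument [14].

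We do not characterize individual Donsker classes when (D) fails. We also leave open whether (D) implies (L) for nonregular processes with jumps.

Section 2 contains examples, including the proof of Theorem 1.2(iii). Sections 3 and 4 treat martingales and local time, and Section 5 completes the proofs. We write $a\lesssim b$ if $a\le Cb$ for a constant that is fixed within the argument. For a countable class we put $\|\mathbb G_t\|_{\mathcal F}=\sup_{\mathcal F}|\mathbb G_tf|$ and $w(\mathcal F)=\mathrm E\|\mathbb G\|_{\mathcal F}$.

**2. Examples.** We use the fact, recalled in Section 4, that $R(x,y)$ is the mean local time at $x$ before $T_y$ under $\mathrm P_x$. A time change therefore alters $R$ only by a constant factor.

2.1. *The real line.* For the diffusions of [18], with scale function $s$, the commute time is a multiple of $|s(x)-s(y)|$. Hence $\eta$ is a Brownian motion in the variable $s(x)$, and (G) holds by scaling. These diffusions are reversible, so Theorem 1.2(ii) gives [18, Theorem 1.1], under the stationary law, without its boundedness assumption.

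2.2. *Diffusions on graphs.* Attach a circle of length one to the real line at each integer. Run Brownian motion on this graph with an arbitrary constant drift $b_k$ along the $k$th circle, and change time to make the invariant measure finite. On the $k$th circle $R(x,y)$ is a fixed multiple of
$$\sum_{j\ne0}|e^{2\pi ijx}-e^{2\pi ijy}|^2\,\mathrm{Re}\,(2\pi^2j^2-2\pi ib_kj)^{-1},$$
which is largest for $b_k=0$. So $R$ is at most a multiple of the graph distance, while $R(0,x)\gtrsim|k|$ on the $k$th circle. For $r\ge1$ and $\varepsilon\le r$, the set $B_r$ is thus covered by $Cr^2/\varepsilon^2$ balls of radius $\varepsilon$. Dudley's entropy bound gives (G). Hence (D) holds however fast the drifts grow.

Continuity of local time is not enough. Attach $k$ segments of length $2^k$ to the half-line at the point $2^k$, for each $k$, and take a time-changed reflecting Brownian motion on this tree. For $r^2$ a large multiple of $2^k$, the ball $B_r$ contains $k$ points at mutual distance of order $r$. Then $\gamma(B_r)\gtrsim r\sqrt{\log k}$, and (D) fails.

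2.3. *Higher dimensions.* An elliptic diffusion with smooth coefficients in dimension at least two does not hit points. Whatever its drift, if it is ergodic it has an $L^1$-bounded pregaussian class that is not Donsker.

2.4. *A nonreversible chain.* The state space consists of a point $o$ and disjoint cycles $C_n=\mathbb Z/n^3\mathbb Z$, $n\ge2$. Let $\mu(o)=1/2$, and spread mass $2^{-n}$ uniformly over $C_n$. With $r=r_n=4^n$, define the jump rates $q$ through the flows $c(x,y)=\mu(x)q(x,y)$:
$$c(i,i+1)=\frac n{r^2},\qquad c(o,i)=c(i,o)=\frac1{n^3r^2},\qquad i\in C_n .$$
All other flows vanish. The rates are bounded and $\mu$ is invariant.

From a point of $C_n$, the chain completes a turn before jumping to $o$ with probability at least $1-1/n\ge1/2$. Hence
$$R(i,j)\le2r^2/n,\qquad r^2\le R(o,i)\le2r^2,\qquad i,j\in C_n .$$
It follows that $\gamma(C_n\cup\{o\})\lesssim r+r\sqrt{(\log n)/n}\lesssim r$. Summing over the cycles that meet a given ball yields (G), and therefore (L).

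For $1\le k\le n$ let $u_k(i)=r(1-|i-kn^2|/n^2)^+$ on $C_n$, with the cyclic distance, and let $u_k=0$ elsewhere. The functions $f_{n,k}=-\mathcal Au_k$ are uniformly bounded, $|f_{n,k}(o)|\le4/(nr)$, and
$$\sigma^2(f_{n,k})=\sum_{x,y}c(x,y)(u_k(y)-u_k(x))^2\le6/n .$$
Since $\sum_{n,k}\sigma^6(f_{n,k})<\infty$, these functions and $0$ form a pregaussian class.

Take $t=r^2$ and let $T$ be the entrance time into $C_n$. Entrances occur at rate $r^{-2}$ per unit of local time at $o$, so $\mathrm P(T\le t)$ is bounded away from zero. On $\{T\le t\}$ choose $k$, as a function of $X_T$, with $u_k(X_T)\ge r/2$. With $M$ the Dynkin martingale of $u_k$,
$$\nu_tf_{n,k}=u_k(X_T)+\nu_Tf_{n,k}-u_k(X_t)+(M_t-M_T).$$
Here $|\nu_Tf_{n,k}|\le4r/n$, and $u_k(X_t)=0$ outside an event of probability $2^{-n}$. Because $l_t(o)\le2t$, formula (4.1) below gives $\mathrm E_il_t(x)\le R(i,o)+2t\le4r^2$ for all $i\in C_n$ and all $x$. The conditional second moment of $M_t-M_T$ at time $T$ is therefore at most $4r^2\cdot6/n$.

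Thus $\max_k\mathbb G_tf_{n,k}\ge1/4$ with probability bounded away from zero as $n\to\infty$. Asymptotic equicontinuity fails, which proves Theorem 1.2(iii).

**3. Martingales and majorizing measures.** For a finite pseudo-metric space $(S,d)$ let
$$\gamma_\alpha(S,d)=\inf\max_x\sum_{n\ge0}2^{n/\alpha}\operatorname{diam}A_n(x).$$
The infimum is over refining sequences of partitions that start with $\{S\}$ and have at most $2^{2^n}$ cells at step $n$, and $A_n(x)$ is the cell containing $x$. We use three results of Talagrand [16, Chapters 2 and 4].

(T1) The expected maximum of a centered Gaussian process is comparable to $\gamma_2$ of its canonical pseudo-metric.

(T2) If $\mathrm P(|Y_x-Y_y|>\sqrt u\,d_2(x,y)+u\,d_1(x,y))\lesssim e^{-u}$ for all $u>0$, then $\mathrm E\max_{x,y}|Y_x-Y_y|\lesssim\gamma_2(S,d_2)+\gamma_1(S,d_1)$.

(T3) Fix $r_0\ge8$, and let $F\ge0$ be an increasing function on the subsets of $S$. Suppose that
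$$F\Big(\bigcup_{i\le m}H_i\Big)\ge\tfrac12a\sqrt{\log m}+\min_iF(H_i)$$
whenever $m\ge2$ and the $H_i$ are nonempty subsets of balls of radius $2a/r_0$ whose centers are at least $a$ apart. Then $\gamma_2(S,d)\le C(r_0)(F(S)+\operatorname{diam}S)$.

In the next lemma $H$ is a finite-dimensional space with a semi-inner product and associated seminorm $\sigma$. For $Z\subseteq H$, $w(Z)$ is the expected supremum over $Z$ of the absolute value of the isonormal Gaussian process.

LEMMA 3.1. *Let $f\mapsto M^f$ be a linear map from $H$ to the square integrable martingales starting at zero. Suppose that for each $f$, almost surely on an event $A$,*
$$\langle M^f\rangle_t\le v\sigma^2(f),\qquad \sup_{s\le t}|\Delta M^f_s|\le\|f\|_Z:=\sup_{z\in Z}|\langle f,z\rangle| .$$
*Then $\mathrm E1_A\max_{\mathcal F}|M_t^f|\lesssim(\sqrt v+w(Z))\,w(\mathcal F)$ for every finite $\mathcal F\subseteq H$.*

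PROOF. We may assume that $0\in\mathcal F$. The Bernstein inequality of [8] gives
$$\mathrm P\Big(|M_t|\ge x,\ \langle M\rangle_t+\sum_{s\le t}(\Delta M_s)^21_{\{|\Delta M_s|>b\}}\le y\Big)\le2\exp\Big(-\frac{x^2}{2(y+bx/3)}\Big).$$
By (T2), the expectation is at most a multiple of $\sqrt v\,\gamma_2(\mathcal F,\sigma)+\gamma_1(\mathcal F,\|\cdot\|_Z)$.

To bound the second term, take optimal partitions for $\gamma_2(\mathcal F,\sigma)$. By the dual Sudakov inequality [12, Section 3.3], a cell of step $n$ with $\sigma$-diameter $\Delta$ can be split into $2^{2^n}$ pieces of $\|\cdot\|_Z$-diameter $\lesssim2^{-n/2}w(Z)\Delta$. The common refinement of the splittings up to step $n$ has at most $2^{2^{n+2}}$ cells. Using it at step $n+2$ shows that $\gamma_1(\mathcal F,\|\cdot\|_Z)\lesssim w(Z)\gamma_2(\mathcal F,\sigma)$. Now apply (T1). □

Let $(\mathcal H_t)$ be the augmented filtration of $X$. It is quasi-left-continuous, so predictable quadratic variations are continuous. If $X$ is a diffusion, all stopping times are predictable [4], and hence all martingales are continuous. We also need Meyer's approximation theorem [5, Chapter VII]: if $\Lambda$ is continuous, adapted and increasing, with $\Lambda_0=0$ and $\mathrm E\Lambda_\infty<\infty$, then
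$$\int_0^\infty h^{-1}\mathrm E(\Lambda_{s+h}-\Lambda_s\mid\mathcal H_s)\,ds\to\Lambda_\infty\quad\text{in }L^1\text{ as }h\downarrow0.\tag{3.1}$$

**4. Local time and the commute time metric.**

4.1. *Cycles.* By quasi-left-continuity, the hitting times of open balls shrinking to $x$ increase to the entrance time of $x$. It follows that the set of polar points and the function $R$ are Borel, and that a given polar point lies almost surely outside the closure of $X[0,t]$. Since $\nu_t$ is carried by this closure, Fubini's theorem shows that under (L) the polar points have $\nu_t$-measure zero. They then have $\mu$-measure zero.

Let $x$ be nonpolar. By ergodicity it is visited with positive frequency, and the process shifted by $T_x$ has law $\mathrm P_x$. Call a stopping time $S$ a *cycle at $x$* if $\mathrm P_x(S>0,X_S=x)=1$ and $\mathrm E_xS<\infty$. The first visit to $x$ at or after a fixed positive time is a cycle, and so is a round trip through another nonpolar point. Indeed, both are completed with positive frequency. Iterating a cycle and comparing the law of large numbers with the ergodic theorem gives
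$$\mathrm E_x\nu_Sf=\mu f\;\mathrm E_xS.\tag{4.1}$$
In particular, for distinct nonpolar points,
$$\mathrm E_x\nu_{T_y}|f|\le R(x,y)\|f\|_1<\infty.\tag{4.2}$$
Put $\bar f=f-\mu f$. By the regenerative central limit theorem and its converse [11], $f\in\mathcal V$ if and only if $\nu_S\bar f\in L^2(\mathrm P_x)$, and then
$$\sigma^2(f)=\mathrm E_x(\nu_S\bar f)^2/\mathrm E_xS.\tag{4.3}$$
So $\mathcal V$ is a linear space as soon as one point is nonpolar.

4.2. *Regular processes.* In the rest of Section 4, $X$ is regular and almost every point is nonpolar. Each nonpolar $x$ has a local time $l^x$ [3, Section V.3]. We normalize it by $l^x_t/t\to1$ and write $\tau_x$ for its right-continuous inverse. Then $\mathrm E_x\tau_x(b)=b$ and, as in (4.1), $\mathrm E_xl^y_S=\mathrm E_xS$. Thus $\mathrm E_xl^x_{T_y}=R(x,y)$. For $y\ne x$, the process $b\mapsto l^y_{\tau_x(b)}$ is therefore compound Poisson under $\mathrm P_x$, with rate $1/R(x,y)$ and exponential jumps of mean $R(x,y)$.

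Suppose $f$ vanishes outside the $d$-ball $B(x,\rho)$. Given $\mathcal H_s$ and $s<\tau_x(b)$, the integral of $f(X)$ from $s$ to $\tau_x(b)$ has mean $\mathrm E_{X_s}\nu_{T_x}f+(b-l_s^x)\mu f$. Expanding the square and using (4.1) and (4.2), we obtain
$$\operatorname{Var}_x(\nu_{\tau_x(b)}f)=2b\int f(z)\,\mathrm E_z\nu_{T_x}f\,\mu(dz)\le2b\rho^2\|f\|_1^2.\tag{4.4}$$
Let $g_{x,\varepsilon}$ be the indicator of $B(x,\varepsilon)$ divided by its measure. By (4.3) and (4.4),
$$\sigma(g_{x,\varepsilon}-g_{y,\varepsilon})\le3(d(x,y)+\varepsilon),\qquad x,y\in\mathcal X_0.\tag{4.5}$$

For a finite set $S$ of nonpolar points, changing time by the inverse of $\sum_{y\in S}l^y$ gives an irreducible chain on $S$, the *trace* of $X$. Its occupation times are the $l^y$, and counting measure is invariant. Fix a nonpolar $o$ and put $G(x,y)=\mathrm E_xl^y_{T_o}$. Lemmas 2.2, 2.4 and 3.1 of [9], applied to traces, give
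$$\tfrac12\mathrm E_o(l^x_{\tau_o(1)}-l^y_{\tau_o(1)})^2=R(x,y)=G(x,x)+G(y,y)-G(x,y)-G(y,x),\tag{4.6}$$
$$\mathrm P_o\big(l^x_s-l^y_s>z\text{ for some }s\le\tau_x(b)\big)\le e^{-z^2/(4bR(x,y))}.\tag{4.7}$$
By (4.6) the nonpolar points embed isometrically in a separable Hilbert space. Hence $\eta$ exists and $\mu(\mathcal X_0)=1$. We take $o\in\mathcal X_0$, fix $t$, and abbreviate $\tau=\tau_o$ and $L_x=l^x_{\tau(t)}$. Probabilities in the next four results refer to $\mathrm P_o$.

LEMMA 4.1. *As $\varepsilon\downarrow0$, $\mathrm E_o|\nu_{\tau(t)}f-L_x|\to0$, uniformly over $x\in B_r$ and probability densities $f$ that vanish outside $B(x,\varepsilon)$.*

PROOF. Both variables have mean $t$, so it suffices to bound $\mathrm E_o(L_x-\nu_{\tau(t)}f)^+$. The subordinator $Z(b)=\nu_{\tau_x(b)}f-\nu_{T_x}f$ has mean $b$ and variance at most $2b\varepsilon^2$. Also $\nu_{\tau(t)}f\ge Z(b)$ for $b<L_x$. Doob's inequality gives, for any $K$, the bound $2\varepsilon\sqrt{2K}+\mathrm E_oL_x^2/K$. Finally, $\mathrm E_oL_x^2\le t^2+2tr^2$. □

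LEMMA 4.2. *For all $u>0$, $\mathrm P_o(|\sqrt{L_x}-\sqrt{L_y}|>4d(x,y)\sqrt u)\lesssim e^{-u}$, with a universal constant.*

PROOF. For $x\ne o$, $L_x/R(o,x)$ is a gamma variable whose shape is Poisson with mean $t/R(o,x)$. This gives $\mathrm E_o(L_x^{-1/2};L_x>0)\lesssim t^{-1/2}$, which also holds for $x=o$. Since $\mathrm E_oL_x=t$, the events $D_k=\{2^kt<L_x\le2^{k+1}t\}$, $k\in\mathbb Z$, have probability $\lesssim2^{-|k|/2}$. By (4.7), the intersection of $D_k$ with $\{\sqrt{L_x}-\sqrt{L_y}>4d(x,y)\sqrt u\}$ also has probability at most $e^{-2u}$. Sum the geometric means of these two bounds over $k$, and then exchange $x$ and $y$. □

4.3. *Maximal local time.* We first treat a single scale.

LEMMA 4.3. *Let $Y$ consist of $m\ge2$ nonpolar points with mutual distances in $[a,\rho]$, and let $x\in Y$ and $u\ge1$. Outside an event of probability $\lesssim e^{-u}$, the inequality $\sqrt{L_x}>5\rho\sqrt u$ implies*
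$$\max_{y\in Y}\sqrt{L_y}\ge\sqrt{L_x}-5\rho\sqrt u+\tfrac1{10}a\sqrt{\log m}.$$

PROOF. If $\log m\le4u$, take $y=x$. Otherwise, remove from $Y$ the point at distance less than $a/2$ from $o$, if there is one, and call the remaining set $Y'$. Let $q(y,z)$ be the rates of the trace on $Y'\cup\{o\}$, and $c_y$ its holding rates. Let $Q$ be minus its generator restricted to $Y'$, so that $Q^{-1}=G$.

Write $e_y$ for the unit vectors, with $e_o=0$. Invariance of counting measure gives
$$\sum_{y\ne z}q(y,z)(e_y-e_z)(e_y-e_z)^T=Q+Q^T,$$
and this matrix is positive definite. If $Q^Tv=\lambda Qv$ with $v\ne0$, then $\overline{v^*Qv}=\lambda v^*Qv$, so $|\lambda|=1$. Using (4.6), we arrive at Tetali's inequality
$$\sum_{y\ne z}q(y,z)R(y,z)=|Y'|+\operatorname{tr}(Q^{-1}Q^T)\le2|Y'| .$$
Hence $c_y\le16/a^2$ on a set $Y''\subseteq Y'$ of at least $m/4$ points. Also $1/c_y\le R(y,y')\le\rho^2$ for distinct $y,y'\in Y'$.

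Condition on the jump chain of the trace and on its holding times at $o$. This determines the number $n_y$ of visits to $y$ before $\tau(t)$. The variables $c_yL_y$, $y\in Y''$, become independent gamma variables $\Gamma_{n_y}$. For $n\ge1$ and $s\ge0$,
$$e^{-3s^2}\lesssim\mathrm P(\sqrt{\Gamma_n}>\sqrt n+s)\le e^{-s^2}.\tag{4.8}$$
The upper bound follows from Chernoff's inequality. For the lower bound, the density of $\sqrt{\Gamma_n}$ at $\sqrt n$ is bounded below by Stirling's formula, and its logarithmic derivative at $\sqrt n+s$ is at least $-4s-1$.

Put $z_y=\sqrt{n_y/c_y}$. By (4.8) and Lemma 4.2, for each $y$ the inequality $z_y\ge\sqrt{L_x}-5\rho\sqrt u$ fails with unconditional probability $\lesssim e^{-u}$. By Markov's inequality, outside an event of probability $\lesssim e^{-u}$ it holds on at least half of $Y''$. It then holds throughout the set $Y^*$ of the $\lceil|Y''|/2\rceil$ points with the largest $z_y$. If $\sqrt{L_x}>5\rho\sqrt u$, it also forces $n_y\ge1$ on $Y^*$.

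The set $Y^*$ is determined by the conditioning. When $n_y\ge1$ on $Y^*$, apply (4.8) with $s^2=(\log m)/6$. Except with conditional probability $e^{-c\sqrt m}\lesssim e^{-u}$, some $y\in Y^*$ satisfies
$$\sqrt{L_y}\ge z_y+as/4\ge z_y+\tfrac1{10}a\sqrt{\log m}.\qquad\square$$

PROPOSITION 4.4. *There are universal constants $c,C_0>0$ such that, for finite $S\subseteq B_r$ containing $o$,*
$$\mathrm E_o\max_S\sqrt{L_x}\le\sqrt t+C_0\gamma(S),$$
*and $\mathrm P_o(\max_SL_x\ge c\gamma(S)^2)\ge1/2$ if $t\ge C_0r^2$.*

PROOF. The first assertion follows from Lemma 4.2, (T1) and (T2).

For the second, let $\theta=1/300$ and define trees recursively. A single point is a tree with itself as root and with value zero. Suppose that $m\ge2$ trees have roots at least $a$ apart, and that the points of each tree form a set of diameter at most $\theta a$. Join them under a new node. The new tree has the root of the first subtree as its root, and its value is $a\sqrt{\log m}$ plus the least value of the subtrees.

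Let $F(H)$ be the supremum of the values of trees in $H$. It satisfies the hypothesis of (T3) with $r_0=8/\theta$. So $S$ contains a tree whose value $v$ satisfies $v+r\gtrsim\gamma(S)$.

Consider a branch of this tree. At depth $j$, let $x_j$ be the root of the current subtree, $a_j$ and $m_j$ its parameters, and $\rho_j$ the diameter of the set of roots of its $m_j$ subtrees. Then $\rho_0\le2r$ and $\rho_{j+1}\le\theta a_j\le\theta\rho_j$. At each internal node apply Lemma 4.3 with
$$u_j=u_0+2\sum_{i<j}\log m_i .$$
The sum of $e^{-u_j}$ over the nodes of depth $j$ is at most $2^{-j}e^{-u_0}$. So for a large universal $u_0$, with probability at least $1/2$, all these implications hold and $\sqrt{L_{x_0}}\ge\sqrt t-4r\sqrt{u_0}$. Along every branch,
$$5\sum_{j\le k}\rho_j\sqrt{u_j}\le20r\sqrt{u_0}+\tfrac1{20}\sum_{i<k}a_i\sqrt{\log m_i}.$$
Take $\sqrt t\ge48r\sqrt{u_0}$, and at each node descend to the subtree whose root has the largest local time. By induction,
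$$\sqrt{L_{x_k}}-5\rho_k\sqrt{u_k}\ge\tfrac12\sqrt t+\tfrac1{20}\sum_{i<k}a_i\sqrt{\log m_i}>0,$$
so the lemma applies at every step. We reach a leaf $x$ with $\sqrt{L_x}\ge\sqrt t/2+v/20\gtrsim\gamma(S)$. □

PROPOSITION 4.5. *Assume* (G). *For every $\varepsilon>0$ there is a $K$ such that, for all large $t$,*
$$\mathrm P\big(\|l_{2t}\|_\infty\le Kt,\ \nu_{2t}(\mathcal X\setminus B_{K\sqrt t})=0\big)\ge1-\varepsilon .$$
*In particular,* (L) *holds.*

PROOF. By Sudakov's inequality, for $s\ge1$ the set $B_{2s}\setminus B_s$ is covered by a bounded number of balls $B(x,s/2)$ with centers in that set. For $z$ in such a ball, comparing the rates of excursions from $x$ that hit $z$ and $o$ gives
$$\mathrm P_z(T_o<T_x)\le R(x,z)/R(x,o)\le1/4 .$$
Moreover, $\mathrm P_o(T_x<\tau(t))\le t/R(o,x)\le t/s^2$. By the strong Markov property, any compact subset of the ball is hit before $\tau(t)$ with probability at most $4t/(3s^2)$. Inner regularity of $\mu$ and summation over dyadic $s$ give
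$$\mathrm P_o\big(\nu_{\tau(t)}(\mathcal X\setminus B_r)>0\big)\lesssim t/r^2,\qquad r\ge1.$$

Let $D$ be countable and dense in $B_r$. Partitioning a Borel set $B\subseteq B_r$ into sets of small diameter and applying Lemma 4.1 shows that $\nu_{\tau(t)}(B)\le\mu(B)\sup_DL_x$ almost surely. By passing through a countable generating algebra, this holds for all $B$ simultaneously. If $r$ is a fixed large multiple of $\sqrt t$, Proposition 4.4 gives $\sup_DL_x=O_{\mathrm P_o}(t)$.

Both bounds thus hold for the time interval $[0,\tau(t)]$ under $\mathrm P_o$. Under $\mathrm P$, the interval $[t,3t]$ lies in $[T_o,\tau(4t)]$ with probability tending to one. Stationarity completes the proof. □

**5. Proofs of the main results.**

5.1. *Martingale decomposition.* Assume (L), but not regularity, and fix a nonpolar point $o$. For $f\in\mathcal V$ define
$$u_f(x)=\mathrm E_x\nu_{T_o}\bar f,\qquad M_t^f=u_f(X_t)-u_f(X_0)+\nu_t\bar f .$$
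We have $u_f(o)=0$, because under $\mathrm P_o$ the time $T_o$ is either zero or a cycle. Let $S$ be the first visit to $o$ at or after time one. By (4.1) and the strong Markov property, $M^f_{t\wedge S}=\mathrm E_o(\nu_S\bar f\mid\mathcal H_t)$ under $\mathrm P_o$. This also holds at stopping times, so the left side is the càdlàg version of the martingale. The same reasoning applies up to $T_o$ from any nonpolar starting point. Thus $M^f$ is a local martingale under $\mathrm P$.

By (4.3) and the law of large numbers, $[M^f]_t/t\to\sigma^2(f)$. Since $[M^f]$ has stationary increments, it follows that $M^f$ is square integrable and $\mathrm E(M^f_h)^2=h\sigma^2(f)$. Put $\phi_h(x)=h^{-1}\mathrm E_x(M_h^f)^2$, so that $\nu_t\phi_h\le\|l_t\|_\infty\sigma^2(f)$. Applying (3.1) to $\langle M^f\rangle_{\cdot\wedge t}$ gives
$$\langle M^f\rangle_t\le\|l_t\|_\infty\,\sigma^2(f)\qquad\text{a.s.}\tag{5.1}$$

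LEMMA 5.1. *If $X$ is also regular and satisfies the sector condition, then*
$$|u_f(x)-u_f(y)|\lesssim d(x,y)\sigma(f),\qquad x,y\in\mathcal X_0,\ f\in\mathcal V.$$

PROOF. Let $\phi$ be $u_f$ truncated at $\pm n$. Then
$$|\phi(X_h)-\phi(X_0)|\le|M_h^f|+\min(2n,\nu_h|\bar f|).$$
The last term has second moment $o(h)$, as is seen by splitting $\bar f$ into a bounded part and a part that is small in $L^1$. Let $U^\beta$ be the resolvent and $\phi_\beta=\beta U^\beta\phi$. As $\beta\to\infty$,
$$-\langle\mathcal A\phi_\beta,\phi_\beta\rangle\le\beta\langle\phi-\phi_\beta,\phi\rangle=\frac{\beta^2}2\int_0^\infty e^{-\beta h}\mathrm E(\phi(X_h)-\phi(X_0))^2dh\le\frac{\sigma^2(f)}2+o(1).$$

Take $g=g_{x,\varepsilon}-g_{y,\varepsilon}$. By (4.2) and the maximum principle for potentials, $u_g$ is bounded. Since $M^g$ is a martingale, $\mathcal Au_g=-g$ and $-2\langle\mathcal Au_g,u_g\rangle=\sigma^2(g)$. Apply the sector condition to $u_g$ and $\phi_\beta$, and let $\beta$ and then $n$ tend to infinity. This gives $|\mu(gu_f)|\lesssim\sigma(g)\sigma(f)$.

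Formula (4.1) for the cycles $o\to z\to x\to o$ and $o\to z\to o$ shows that $u_f(z)-u_f(x)=\mathrm E_z\nu_{T_x}\bar f$. So $u_f$ is $d$-continuous by (4.2). Let $\varepsilon\downarrow0$ and use (4.5). □

5.2. *Sufficiency.* We prove Theorem 1.2(ii), with (G) in place of (L), together with the sufficiency in Theorem 1.1. Section 5.4 shows that (L) implies (G) for regular processes.

In both cases we claim that for every $\varepsilon>0$ there are a constant $C_\varepsilon$ and, for large $t$, events $A_t$ of probability at least $1-\varepsilon$, such that
$$\mathrm E1_{A_t}\sup_{f\in\mathcal F'}|M^f_t|\le C_\varepsilon\sqrt t\,w(\mathcal F')\tag{5.2}$$
for all countable $\mathcal F'\subseteq\mathcal V$. It is enough to consider finite $\mathcal F'$. For a diffusion the martingales are continuous, and the claim follows from (5.1) and Lemma 3.1 with $Z=\{0\}$.

Under the sector condition, take $o\in\mathcal X_0$, let $A_t$ be the event of Proposition 4.5, and put $r=K\sqrt t$. The process $u_f(X)$ is càdlàg, and on $A_t$ we have $X_s\in B_r$ for almost every $s\le2t$. So the jumps of $M^f$ on $[0,t]$ are at most $2\sup_{B_r}|u_f|$. By Lemma 5.1, on the span of $\mathcal F'$ we can write $u_f(x)=\langle f,z_x\rangle$ in the semi-inner product of $\sigma$, with $z_o=0$ and $\sigma(z_x-z_y)\lesssim d(x,y)$. For $Z=\{2z_x:x\in B_r\}$, the Sudakov–Fernique inequality gives $w(Z)\lesssim\gamma(B_r)\lesssim r$. Again Lemma 3.1 yields (5.2).

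Now let $\mathcal F$ be pregaussian. By (L), $\mathbb G_t$ is almost surely continuous on the separable space $L^1(\mu)$, so all its suprema can be taken over countable sets. We have
$$\mathbb G_tf=t^{-1/2}M^f_t+t^{-1/2}\big(u_f(X_0)-u_f(X_t)\big).$$
The function $\sup_{\mathcal F}|u_f|$ has an almost everywhere finite measurable bound. This follows from (4.2) if $\mathcal F$ is bounded in $L^1$, and from Lemma 5.1 under the sector condition. By stationarity, the last term therefore tends to zero in probability, uniformly on $\mathcal F$.

Since $\mathcal F$ is pregaussian, it is $\sigma$-totally bounded, $w(\mathcal F)<\infty$, and the classes $\{f-g:f,g\in\mathcal F,\ \sigma(f-g)<\delta\}$ have $w\to0$ as $\delta\downarrow0$. Thus (5.2) gives boundedness and asymptotic equicontinuity, and $\mathcal F$ is Donsker [19, Theorem 1.5.7].

Finally, let $x$ be nonpolar and let $\theta_t$ be the time shift. On $\{T_x\le K\}$, shifting the path by $T_x$ changes $\nu_tf$ by at most $\|f\|_1(\|l_K\|_\infty+\|l_K\|_\infty\circ\theta_t)$. This gives the convergence under $\mathrm P_x$ in Theorem 1.1.

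5.3. *Polar points.* All necessity proofs use the following observation.

LEMMA 5.2. *Suppose that* (D) *holds for countable classes, and let $V\subseteq\mathcal V$ be a linear space. For every $\varepsilon>0$ there is a $C$ such that $\mathrm P(\|\mathbb G_t\|_{\mathcal F}>C)\le\varepsilon$ for all $t\ge C$ and all countable $\mathcal F\subseteq V$ with $w(\mathcal F)\le1$ and $\sup_{\mathcal F}\|f\|_1\le1$. If all countable pregaussian classes are Donsker, the last restriction can be omitted.*

PROOF. Otherwise there are $t_k\to\infty$ and finite classes $\mathcal F_k$ of this kind with $\mathrm P(\|\mathbb G_{t_k}\|_{\mathcal F_k}>4^k)>\varepsilon$. The class $\bigcup_k2^{-k}\mathcal F_k$ is pregaussian, because its limit process takes values in $c_0$. It is not Donsker. □

PROPOSITION 5.3. *If* (D) *holds for countable classes, the set $N$ of polar points has measure zero.*

PROOF. Suppose $\mu(N)>0$. Let $V$ be the range of $\mathcal A$. By [2], $V\subseteq\mathcal V$ and $\sigma^2(\mathcal Au)=-2\langle\mathcal Au,u\rangle$. Fix $\delta\in(0,1)$. We claim that every Borel set $B\subseteq N$ of positive measure carries a bounded $g\ge0$, with $\mu g>0$, such that for some $f\in V$,
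$$f\ge g-\delta,\qquad\sigma(f)^3+\|f\|_1^3\le\delta\,\mu g,\qquad\mathrm P(\nu_2g\ge c)\ge c\,\mu g.\tag{5.3}$$
Here $c>0$ is universal.

For open $O$ put $q_O(x)=\mathrm E_xe^{-T_O}$. Every polar point has neighborhoods with arbitrarily small $\mu q_O$. So we can choose $O$ with $\mu(B\cap O)>0$ and $\mu q_O<\delta/4$. By the mean ergodic theorem, there is an $\alpha<\delta/2$ such that $\alpha U^\alpha q_O\le\delta/2$ on a subset of $B\cap O$ of positive measure. For any $\beta>0$, this subset contains a compact set $K$ with $\mu(K)>0$ and $\mathrm Ee^{-T_K}\le\beta$. Put $\rho=\inf\{s:\nu_s(K)>0\}$ and
$$u_k(x)=\mathrm E_x\int_0^\infty e^{-s-k\nu_s(K)}k1_K(X_s)\,ds,\qquad g=k1_K(1-u_k).$$
The Feynman–Kac formula gives $U^1g=u_k$, and $u_k(x)\uparrow\mathrm E_xe^{-\rho}\le q_O(x)$ as $k\to\infty$. Hence $0<\mu g\le\mathrm Ee^{-\rho}\le\beta$. Stationarity also gives $\mathrm Ee^{-\rho}\le2\mathrm P(\rho\le1)$.

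By the strong Markov property, $u_k(X_\rho)\to1$ on $\{\rho<\infty\}$. From a point where $u_k\ge1/2$, the variable $\int_0^1e^{-s}g(X_s)\,ds$ has mean at least $1/2-1/e$ and second moment at most $2$. For large $k$, the Paley–Zygmund inequality therefore gives the last part of (5.3).

By the resolvent equation, $\alpha U^\alpha g\le\alpha+\alpha U^\alpha q_O\le\delta$ on $K$. The bound $\alpha U^\alpha g\le\delta$ extends to all of $\mathcal X$ by the strong Markov property at $T_K$. The function $f=g-\alpha U^\alpha g=-\mathcal AU^\alpha g$ thus satisfies $f\ge g-\delta$, $\|f\|_1\le2\mu g$ and $\sigma^2(f)\le2\mu g/\alpha$. Taking $\beta$ small proves the claim.

Next, there are finitely many such pairs $(g_j,f_j)$ and weights $a_j>0$ with
$$\sum a_jg_j\le1_N,\qquad\sum a_j\mu g_j\ge\mu(N)/2 .$$
To find them, add terms one at a time, each with at least half the supremum of the integrals allowed by the first inequality. The resulting series equals $1_N$ almost everywhere. Otherwise the claim would supply a fixed term that could have been added at every step, although the integrals of the terms tend to zero.

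The variable $Q=\sum a_j1\{\nu_2g_j\ge c\}$ satisfies $Q\le2/c$ and $\mathrm EQ\ge c\mu(N)/2$. So $\mathrm P(Q\ge p)\ge p$ for some $p>0$ that does not depend on $\delta$. Let $\mathcal F$ consist of the sums $\sum a_jb_jf_j$ with rational $b_j$ and $\sum a_j|b_j|^{3/2}\le1$. By Hölder's inequality and (5.3), both $w(\mathcal F)$ and $\sup_{\mathcal F}\|f\|_1$ are $\lesssim\delta^{1/3}$. If $t\ge2$ and $\delta t\le c/2$, then on $\{Q\ge p\}$,
$$\|\mathbb G_t\|_{\mathcal F}=\Big(\sum a_j|\mathbb G_tf_j|^3\Big)^{1/3}\ge\frac{c\,p^{1/3}}{2\sqrt t}.$$
For a fixed large $t$ and $\delta\downarrow0$, this contradicts Lemma 5.2. □

5.4. *End of the proof of Theorem 1.2.* We show that for a regular process, failure of (G) implies failure of both (L) and (D). By Section 4.1 and Proposition 5.3, we may assume that almost every point is nonpolar. Then for each $k$ there are $r\ge k$ and a finite set $S\subseteq B_r$, containing $o$, with $\gamma:=\gamma(S)\ge kr$.

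Put $t=C_0r^2$. Under $\mathrm P$ we have $\tau(t)\le2t$ with probability tending to one. So Proposition 4.4 and Lemma 4.1 show that, for large $k$ and small enough $\varepsilon$,
$$\mathrm P\Big(\max_{x\in S}\nu_{2t}g_{x,\varepsilon}\ge c\gamma^2/2\Big)\ge1/3 .$$
On this event $\|l_{2t}\|_\infty\gtrsim k^2t$. Hence (L) fails.

Let $\mathcal F=\{g_{x,\varepsilon}-g_{o,\varepsilon}:x\in S\}$. Its elements have $L^1$-norm at most $2$. For small $\varepsilon$, (4.5) and the Sudakov–Fernique inequality give $w(\mathcal F)\lesssim\gamma$. Since $\mathrm P(\nu_{2t}g_{o,\varepsilon}>24t)\le1/12$, with probability at least $1/4$ we have
$$\|\mathbb G_{2t}\|_{\mathcal F}\gtrsim\gamma^2/r\ge k\gamma .$$
By Lemma 5.2, (D) fails. Together with Proposition 4.5 this proves part (i). Part (ii) now follows from Section 5.2, and part (iii) from Section 2.4. □

5.5. *End of the proofs of Theorem 1.1 and Corollary 1.3.* It remains to treat a diffusion that is not regular. By Blumenthal's law there is then a nonpolar point $o$ for which $\zeta=T_o$ is a cycle. If the motion from $o$ is deterministic, it is periodic and $\nu_\zeta=\zeta\mu$. In that case (L) holds, and hence so does (D). We show that otherwise (D) fails.

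We first find a set $B$, a time $s$ and a $\delta>0$ such that $h(x)=\mathrm P_x(T_B<T_o)$ satisfies
$$p:=\mathrm P_o\big(s<\zeta,\ \delta<h(X_s)<1-\delta\big)>0.\tag{5.4}$$
Let $v(x)=\mathrm E_xT_o$. The continuous martingale $\mathrm E_o(\zeta\mid\mathcal H_t)$ equals $t+v(X_t)$ for $t<\zeta$.

If $\zeta$ is not constant, this martingale has infinite variation with positive probability. So there are $s<s'$ and $b$ with $\mathrm P_o(s'<\zeta,\ v(X_s)<b<v(X_{s'}))>0$. Take $B=\{v>b\}$. The supermartingale inequality gives $h\le v/b$, and (5.4) follows.

If $\zeta$ is constant, then $v(X_t)=\zeta-t$ for $t<\zeta$, and $X_{s'}$ is nondegenerate for some $s'\in(0,\zeta)$. Take $s=0$ and a set $B\subseteq\{v=\zeta-s'\}$ with $0<\mathrm P_o(X_{s'}\in B)<1$. Again (5.4) holds.

For $t\ge s$, let $W_t$ be the conditional probability given $\mathcal H_t$ that $X$ visits $B$ during $(s,\zeta)$. This is a continuous martingale with limit $0$ or $1$. As long as $0<W_t<1$, we have $t<\zeta$ and $W_t=h(X_t)$. On the event in (5.4), $W$ is a time change of a Brownian motion stopped on leaving $(0,1)$, and it exits at $0$ with conditional probability at least $\delta$.

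Fix $n_0$ with $2^{-n_0}<\delta$. For Brownian motion started above $\delta$, the local times at $2^{-n}$ accumulated before hitting $2^{-n-1}$, multiplied by $2^n$, are i.i.d. exponential variables for $n\ge n_0$. Let $\Lambda^n$ be $2^{n-1}$ times the local time of $W$ at $2^{-n}$. It follows that for large $m$,
$$\mathrm P_o\Big(\max_{n_0\le n\le m}\Lambda_\infty^n\ge c\log m\Big)\ge p\delta/2.\tag{5.5}$$

We now replace these local times by occupation integrals. Let $Q_t$ be the semigroup of $X$ killed at $T_o$. The functions $h_n=\min(2^nh,1)$ are excessive for $Q_t$. Therefore $g_n=(h_n-Q_\varepsilon h_n)/\varepsilon$ is nonnegative and bounded, and $\mathrm E_x\nu_\zeta g_n\le1$ for all $x$. Consequently,
$$\mu g_n\le1/\mathrm E_o\zeta,\qquad\mathrm E_o(\nu_\zeta g_n)^2\le2.\tag{5.6}$$
The supermartingale $Z_t=h_n(X_t)1_{\{t<\zeta\}}$ equals $\min(2^nW_t,1)$ from time $s$ until $W$ leaves $(0,1)$. By Tanaka's formula, the increments of its compensator dominate those of $\Lambda^n$. Also
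$$\nu_\zeta g_n=\int_0^\infty\varepsilon^{-1}\mathrm E_o(Z_t-Z_{t+\varepsilon}\mid\mathcal H_t)\,dt .$$
By (3.1) and (5.5), for small $\varepsilon=\varepsilon(m)$ we have $\max_{n_0\le n\le m}\nu_\zeta g_n\ge(c/2)\log m$ with $\mathrm P_o$-probability at least $p\delta/4$.

Fix a multiple $g_*$ of one such function with $\mu g_*=1$, and let
$$\mathcal F_m=\{g_n-(\mu g_n)g_*:n_0\le n\le m\}.$$
By (4.3) and (5.6), the norms $\|f\|_1$ and $\sigma(f)$ are bounded on these classes, uniformly in $m$. Hence $w(\mathcal F_m)\lesssim\sqrt{\log m}$.

Fix $t$ so large that, under $\mathrm P$, the first full cycle ends before $t$ with probability at least $1-p\delta/8$. As $\nu_tg_*$ does not depend on $m$, for large $m$ we have
$$\|\mathbb G_t\|_{\mathcal F_m}\gtrsim t^{-1/2}\log m$$
with probability at least $p\delta/16$. This holds for every large $t$, so by Lemma 5.2 property (D) fails. □

5.6. *Proof of Theorem 1.4.* Suppose the stated inequality holds, and let $\mathcal F$ be countable and pregaussian. By (T1) and (T2), $\mathrm E1_A\|\mathbb G_t\|_{\mathcal F'}\lesssim Cw(\mathcal F')$ for every countable subset $\mathcal F'$ of the span of $\mathcal F$. Boundedness and asymptotic equicontinuity follow as in Section 5.2.

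Conversely, suppose that every countable pregaussian class is Donsker. By Proposition 5.3 there is a nonpolar point, so $\mathcal V$ is linear. Take $C$ from the last assertion of Lemma 5.2, and fix $t\ge C$ and a large universal constant $C_1$. Call an event $D$ *bad* if, for some $f\in\mathcal V$ and $y>0$,
$$D\subseteq\{|\mathbb G_tf|>C_1Cy\,\sigma(f)\}\quad\text{and}\quad\mathrm P(D)>2e^{-y^2}.$$
Choose a maximal disjoint family of bad events $D_i$, with corresponding $f_i$ and $y_i$. The family is countable, and $\sum_ie^{-y_i^2}\le1/2$.

Let $\mathcal F$ contain $f_i/(C_1y_i\sigma(f_i))$ when $\sigma(f_i)>0$, and all integer multiples of $f_i$ when $\sigma(f_i)=0$. For $s\ge\sqrt2$,
$$\mathrm P(C_1\|\mathbb G\|_{\mathcal F}>s)\le2\sum_ie^{-s^2y_i^2/2}\le2^{1-s^2/2}.$$
So $w(\mathcal F)\le1$ for a suitable $C_1$. Since $\|\mathbb G_t\|_{\mathcal F}>C$ on $\bigcup_iD_i$, Lemma 5.2 gives $\mathrm P(\bigcup_iD_i)\le\varepsilon$. By maximality, the complement $A$ of this union contains no bad event. This is the required inequality, with constant $C_1C$. □
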